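\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\title[A Faithful Action on the Boundary of a Convex Body]{A Faithful Action of $\mathrm{Mod}(S_g)$ on the Boundary of a Convex Body in $\mathbb{R}^{2g}$}
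\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid for all $g\geq 2$, of Wang's theorem that $\Mod(S_g)$ embeds in $\Homeo^+(\Sph^{2g-1})$. It uses a Minkowski sum of half-balls and a rational path from the trivial representation of $\pi_1(S_g)$ to a Fuchsian one.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $S_g$ is a closed connected oriented surface of genus $g$, and $\Mod(S_g)$ is its mapping class group. We write $\Sph^n$ for the unit sphere of $\R^{n+1}$ and $D^n$ for the closed unit ball of $\R^n$. The homeomorphisms of a manifold $X$ that preserve orientation form the group $\Homeo^+(X)$, and those of $D^n$ that fix the boundary pointwise form the group $\Homeo(D^n,\partial D^n)$.

There are two classical actions of $\Mod(S_g)$ on spheres. The action on rays in $H_1(S_g;\R)$ has dimension $2g-1$ and has a large kernel. The action on projective measured foliations has dimension $6g-7$ and is faithful for $g\geq 3$. Chen and Lanier \cite{CL} showed that any given sphere carries a nontrivial action of $\Mod(S_g)$ for only finitely many $g$, and they conjectured that no faithful action exists in dimension less than $6g-7$. Wang \cite{Wang} refuted this by proving the following theorem for $g\geq 3$. Our purpose is to give a simpler proof, which also covers $g=2$.

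\begin{theorem}\label{main}
Let $g\geq 2$. Then $\Mod(S_g)$ is isomorphic to a subgroup of $\Homeo^+(\Sph^{2g-1})$.
\end{theorem}

The overall plan is Wang's. It starts from the exact sequence
\[
1\longrightarrow \cI(S_g)\longrightarrow \Mod(S_g)\stackrel{\Psi}{\longrightarrow}\Sp(2g,\Z)
\]
that defines the Torelli group $\cI(S_g)$, and it has three steps. One replaces the points of a free orbit in $\Sph^{2g-1}$ by balls, makes $\cI(S_g)$ act faithfully on a ball, and combines the two actions.

In \cite{Wang}, the first step is the blow-up of Bowden and Mann \cite[Proposition 4.1]{BM}, which Gonen Cohen \cite{GC} has also adapted to allow prescribed actions on the balls. It needs a dense orbit and an inverse limit with metric estimates. To see that the result is a sphere, it needs Cannon's characterization of Sierpi\'nski spaces \cite{Cannon}, and through it the annulus theorem. The second step uses the theorem of Bass and Lubotzky \cite{BL} on the Johnson filtration, which implies that $\cI(S_g)$ is bi-orderable; see also \cite[Section 1]{Paris}. The third step glues infinitely many homeomorphisms along a null family of balls.

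None of these tools is used here. Our main observation is that the blow-up of a linear action can be written down as the boundary of a convex body: add to the unit ball one small linear image of a half-ball for each matrix in the group. This boundary is automatically a sphere. Each of its points is a sum of points of the summands in exactly one way, and in these coordinates the action of $\Mod(S_g)$ is given by a single formula whose continuity is evident. For the second step, we order a vector space on which $\cI(S_g)$ acts, and we check faithfulness with one explicit family of $2\times 2$ matrices. The only results about mapping class groups that we quote are the three textbook facts in Theorem \ref{facts}.

Several of the devices we use are borrowed. The additivity of faces under Minkowski sums is standard \cite[Section 1.7]{Schneider}. The cocycle in the third step is the one used in \cite{Wang,GC}, and it goes back to Krasner and Kaloujnine \cite{KK}. Ordering by leading terms is the idea behind the Magnus ordering of a free group. The filtration to which we apply it is used by Kawazumi and Kuno \cite{KawazumiKuno} for the Goldman Lie algebra, and Hatakenaka and Satoh \cite{HS} study a related filtration of trace functions. Folding a doubled surface and twisting by centralizers is an idea of Baumslag \cite{Baumslag}; see also \cite{BGSS}.

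Section \ref{preliminaries} shows that $\cI(S_g)$ acts faithfully on the line. Section \ref{blowup}, which is independent of it, constructs the convex body. Section \ref{ball} passes from the line to a ball, and Section \ref{proof} defines the action on the sphere and proves Theorem \ref{main}.

\section{Preliminaries on the Torelli Group}\label{preliminaries}

In this section $g\geq 2$ and $\Gamma=\pi_1(S_g)$. The goal is Theorem \ref{line}. Its statement is known from \cite{BL}, but we prove it directly.

\subsection{Lengths of geodesics}

We rely on the following classical results.

\begin{theorem}[{\cite[Theorem 10.7, Proposition 7.7, Theorem 6.12]{Primer}}]\label{facts}
Let $g\geq 2$.
\begin{enumerate}
\item Two hyperbolic metrics on $S_g$ that assign the same geodesic length to each free homotopy class of closed curves differ by a diffeomorphism isotopic to the identity.
\item A hyperbolic metric on $S_g$ has finitely many isometries.
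\item The group $\cI(S_g)$ is torsion-free.
\end{enumerate}
\end{theorem}

Consequently, an element of $\cI(S_g)$ that preserves all geodesic lengths in one hyperbolic metric is trivial. Indeed, it is represented by an isometry by (1), has finite order by (2), and is the identity by (3).

\subsection{A path of representations}

Identify $\Isom(\hyp^2)$ with $\PGL(2,\R)$. If $A\in\SL(2,\R)$ is hyperbolic, then $A-A^{-1}$ is invertible and represents the reflection in the axis of $A$. This familiar fact is seen by diagonalizing $A$: the matrix $A-A^{-1}$ becomes a nonzero multiple of $\mathrm{diag}(1,-1)$, which acts by $z\mapsto-\bar z$.

Let $\cO\subset\R(t)$ be the ring of rational functions with no pole at $0$ or $1$. A square matrix over $\cO$ is invertible exactly when its values at $0$ and $1$ are invertible.

\begin{lemma}\label{path}
There is a homomorphism $\rho\colon\Gamma\to\GL(2,\cO)$ whose value $\rho_0$ at $t=0$ is trivial, and whose value $\rho_1$ at $t=1$ projects to the holonomy $\sigma\colon\Gamma\to\PGL(2,\R)$ of a hyperbolic metric on $S_g$.
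\end{lemma}

\begin{proof}
Realize $S_g$ as the double of a hyperbolic surface $P$ of genus $0$ with geodesic boundary curves $c_0,\dots,c_g$, and let $\iota$ be the isometric involution exchanging the two halves. Join a base point $p\in c_0$ to $c_1,\dots,c_g$ by arcs $\alpha_1,\dots,\alpha_g$ that cut $P$ into a disk. Put
\[
a_0=c_0,\qquad a_i=\alpha_ic_i\alpha_i^{-1},\qquad b_i=\iota(\alpha_i)\alpha_i^{-1}\qquad(1\leq i\leq g),
\]
so that $\iota(a_i)=b_ia_ib_i^{-1}$. With suitable numbering and orientations, the disk and its mirror image give the presentation
\[
\Gamma=\Big\langle a_0,\dots,a_g,\,b_1,\dots,b_g\ \Big|\ a_0=\prod_{i=1}^g a_i=\prod_{i=1}^g b_ia_ib_i^{-1}\Big\rangle .
\]

Define the holonomy $\sigma$ using a lift $\tilde p\in\hyp^2$ of $p$. For $0\leq i\leq g$, the reflection $r_i$ in the axis of $\sigma(a_i)$ covers $\iota$, so $r_0r_i$ is a deck transformation. For $i\geq1$, the lift $\tilde\alpha_i$ starting at $\tilde p$ runs from the axis of $r_0$ to the axis of $r_i$. Hence $b_i$ lifts to $r_0\tilde\alpha_i$ followed by the reverse of $r_0r_i\tilde\alpha_i$, and therefore $\sigma(b_i)=r_0r_i$.

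For $1\leq i\leq g$, choose $N_i\in\SL(2,\R)$ representing $\sigma(a_i)$ and put $A_i=(1-t)I+tN_i$. Then put
\[
A_0=A_1\cdots A_g,\qquad R_i=(1-t)I+A_i-A_i^{-1}\quad(0\leq i\leq g).
\]
At $t=0$, all the $A_i$ and $R_i$ equal $I$. At $t=1$, they represent $\sigma(a_i)$ and $r_i$ respectively. In particular they lie in $\GL(2,\cO)$. Since $R_i$ commutes with $A_i$ for $0\leq i\leq g$, we have
\[
\prod_{i=1}^g(R_0R_i)A_i(R_0R_i)^{-1}=R_0A_0R_0^{-1}=A_0 .
\]
So $\rho(a_i)=A_i$ and $\rho(b_i)=R_0R_i$ define the required homomorphism.
\end{proof}

\subsection{An action of the Torelli group on the line}

\begin{theorem}\label{line}
Let $g\geq 2$. Then $\cI(S_g)$ embeds in $\Homeo^+(\R)$.
\end{theorem}

\begin{proof}
Let $V$ be the $\Q$-vector space whose basis is the set of conjugacy classes of $\Gamma$. The group $\Mod(S_g)$ acts linearly on $V$. Let $J\subset\Q\Gamma$ be the augmentation ideal, and for $k\geq0$ let $V_k$ be the image of $J^k$ under the natural surjection $\Q\Gamma\to V$. Thus $V_0=V$ and $V_0/V_1\cong\Q$. Put
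\[
W=V\Big/\bigcap_{k\geq 0}V_k .
\]
The map $x\mapsto x-1$ is a homomorphism from $\Gamma$ to the abelian group $J/J^2$, and its image spans. So an automorphism of $\Gamma$ that is trivial on homology is trivial on $J/J^2$, and hence on every $J^k/J^{k+1}$. It follows that $\cI(S_g)$ acts trivially on every $V_k/V_{k+1}$.

Order each of the finite-dimensional spaces $V_k/V_{k+1}$ lexicographically with respect to some basis. A nonzero $w\in W$ is represented in $V_k\setminus V_{k+1}$ for a unique $k$. Call $w$ positive if its image in $V_k/V_{k+1}$ is positive. This makes $W$ a totally ordered $\Q$-vector space, and $\cI(S_g)$ preserves the order. As $W$ is countable and nonzero, it is a countable dense order without endpoints, so it is order-isomorphic to $\Q$ by Cantor's theorem. Order automorphisms of $\Q$ extend uniquely to increasing homeomorphisms of $\R$. It therefore suffices to show that $\cI(S_g)$ acts faithfully on $W$.

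Take $\rho$ from Lemma \ref{path} and extend it linearly to $\Q\Gamma$. Since $\rho_0$ is trivial, the matrices in $\rho(J)$ have entries in $t\cO$. Hence the linear map $\tr\rho\colon V\to\cO$ sends $V_k$ into $t^k\cO$. A rational function that vanishes to infinite order is zero, so $\tr\rho$ factors through $W$.

Now suppose that $\phi\in\cI(S_g)$ acts trivially on $W$. Then $\phi$ preserves the class function $\tr\rho_1$ on $\Gamma$. It also preserves $\det\rho_1$, which factors through homology. The geodesic length $\ell(x)$ of $x\in\Gamma$ in the metric of Lemma \ref{path} satisfies
\[
4\cosh^2\frac{\ell(x)}2=\frac{(\tr\rho_1(x))^2}{\det\rho_1(x)} .
\]
So $\phi$ preserves all geodesic lengths, and $\phi=1$ by Theorem \ref{facts}.
\end{proof}

\section{Blow-up of an Orbit by a Minkowski Sum}\label{blowup}

In this section $n\geq1$ and $Q$ is any countable subgroup of $\SL(n+1,\R)$. We first choose the orbit to be blown up. It does not have to be dense.

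\begin{lemma}\label{generic}
There is a vector $e\in\Sph^n$ such that, for each $u\in\Sph^n$, at most one $q\in Q$ satisfies $qu\in\R_{>0}e$.
\end{lemma}

\begin{proof}
A matrix $q\neq1$ in $Q$ is not a positive scalar, so its eigenspaces with positive eigenvalue are proper subspaces. Countably many proper subspaces cannot cover $\R^{n+1}$, so we may choose $e$ outside all of them. If $qu$ and $q'u$ both lie in $\R_{>0}e$, then $q'q^{-1}e\in\R_{>0}e$, and hence $q'=q$.
\end{proof}

Fix such an $e$. Let $B=D^{n+1}$, and consider the half-ball and its flat face
\[
H=\{v\in B:\pair{e,v}\leq0\},\qquad D=B\cap e^\perp .
\]
For $u\neq0$, let $F(u)\subset\partial H$ be the set of points at which $\pair{u,\cdot}$ attains its maximum on $H$. It depends only on the ray of $u$, and
\begin{equation}\label{faces}
F(u)=D\ \text{ if }u\in\R_{>0}e,\qquad F(u)\text{ is a single point of }H\cap\Sph^n\text{ otherwise.}
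\end{equation}
In the second case the point is $u/\|u\|$ if $\pair{e,u}\leq0$, and is the normalized projection of $u$ to $e^\perp$ if $\pair{e,u}>0$.

Give $\Sph^n\times H^Q$ the product topology, and define
\[
X=\big\{(u,v)\in\Sph^n\times H^Q: v_q\in F(qu)\text{ for all }q\in Q\big\},\qquad h\colon X\to\Sph^n,\quad h(u,v)=u .
\]
By Lemma \ref{generic} and \eqref{faces}, the fiber of $h$ over $u$ is a copy of $D$ if the ray of $u$ lies in the $Q$-orbit of the ray of $e$, and is a point otherwise. Thus $X$ is a blow-up of that orbit.

\begin{theorem}\label{sphere}
The space $X$ is homeomorphic to $\Sph^n$, and $h$ is homotopic to a homeomorphism.
\end{theorem}

\begin{proof}
The space $X$ is compact, since it is cut out of $\Sph^n\times H^Q$ by the closed conditions $\pair{qu,v_q-w}\geq0$ for $q\in Q$ and $w\in H$.

Choose numbers $\varepsilon_q>0$ with $\sum_q\varepsilon_q\|q^T\|<\infty$, where $q^T$ is the transpose of $q$. The map
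\[
\Phi\colon B\times H^Q\to\R^{n+1},\qquad \Phi(b,v)=b+\sum_{q\in Q}\varepsilon_q\,q^Tv_q
\]
is affine, and it is continuous because the series converges uniformly. Its image $C$ is therefore compact and convex, and $C\supset B$ because $0\in H$. Hence radial projection $\partial C\to\Sph^n$ is a homeomorphism. We claim that $\Phi$ maps $X$ bijectively onto $\partial C$.

For $u\in\Sph^n$ we have
\[
\pair{u,\Phi(b,v)}=\pair{u,b}+\sum_{q\in Q}\varepsilon_q\pair{qu,v_q}.
\]
The variables $b$ and $v_q$ are independent, so this sum is maximal exactly when each term is. That is,
\begin{equation}\label{max}
\Phi(b,v)\text{ maximizes }\pair{u,\cdot}\text{ on }C\quad\Longleftrightarrow\quad b=u\text{ and }(u,v)\in X .
\end{equation}
By the supporting hyperplane theorem, $\partial C$ is the set of points of $C$ that maximize $\pair{u,\cdot}$ for some $u\in\Sph^n$. Thus $\Phi(X)=\partial C$.

Suppose that $(u,v)$ and $(u',v')$ are points of $X$ with the same image. This image maximizes $\pair{u,\cdot}$, so \eqref{max} applied to $(u',v')$ gives $u'=u$. Then $v_q$ and $v'_q$ both lie in $F(qu)$, which is a single point for all $q$ with at most one exception. The equation $\sum_q\varepsilon_qq^T(v_q-v'_q)=0$ therefore has at most one nonzero term, and so it has none. Each $q^T$ is invertible, so $v=v'$. This proves the claim.

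Since $X$ is compact, $\Phi/\|\Phi\|\colon X\to\Sph^n$ is a homeomorphism. Finally, \eqref{max} and $B\subset C$ give $\pair{u,\Phi(u,v)}\geq1$ on $X$. So $h$ and $\Phi/\|\Phi\|$ never take antipodal values, and they are homotopic.
\end{proof}

\section{Faithful Action of the Torelli Group on a Closed Ball}\label{ball}

To pass from the line to a ball, we act simultaneously on a family of parallel chords.

\begin{lemma}\label{disk}
Let $g\geq2$ and $n\geq1$. Then $\cI(S_g)$ embeds in $\Homeo(D^n,\partial D^n)$.
\end{lemma}

\begin{proof}
Identify $\R$ with $(-1,1)$. By Theorem \ref{line}, the group $\cI(S_g)$ acts faithfully on $[-1,1]$ and fixes both endpoints. Let it act on $D^{n-1}\times[-1,1]$ through the second factor. The quotient map
\[
D^{n-1}\times[-1,1]\to D^n,\qquad(x,y)\mapsto\Big(x,\,y\sqrt{1-\|x\|^2}\Big)
\]
collapses each invariant segment $\{x\}\times[-1,1]$ with $\|x\|=1$ and is otherwise injective. So the action descends to $D^n$. It fixes $\partial D^n$ pointwise and is faithful on the chord $x=0$.
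\end{proof}

\section{Faithful Action of \texorpdfstring{$\Mod(S_g)$}{Mod(Sg)} on the Blown-up Sphere}\label{proof}

The group $Q$ acts on $X$ by moving $u$ and permuting the coordinates $v_q$. To make an extension of $Q$ act, we also apply a homeomorphism to each coordinate.

\begin{theorem}\label{extend}
Let $n\geq1$, let $Q$ be a countable subgroup of $\SL(n+1,\R)$, and let
\[
1\longrightarrow K\longrightarrow G\stackrel{\pi}{\longrightarrow}Q\longrightarrow1
\]
be exact. If $K$ embeds in $\Homeo(D^n,\partial D^n)$, then $G$ embeds in $\Homeo^+(\Sph^n)$.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{blowup}. The boundary $\partial H$ is the union of the $n$-ball $D$ and the hemisphere $H\cap\Sph^n$, which meet along $\partial D$. By hypothesis there is an action $\theta$ of $K$ on $\partial H$ by homeomorphisms that is faithful on $D$ and trivial on the hemisphere. By \eqref{faces}, it preserves every set $F(u)$.

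Choose a set-theoretic section $s\colon Q\to G$ with $s(1)=1$. For $q\in Q$ and $\gamma\in G$, put
\[
k(q,\gamma)=s(q)\,\gamma\,s(q\pi(\gamma))^{-1}\in K .
\]
For $(u,v)\in X$, define $\gamma\cdot(u,v)=(u',v')$ by
\begin{equation}\label{action}
u'=\frac{\pi(\gamma)u}{\|\pi(\gamma)u\|},\qquad v'_q=\theta\big(k(q,\gamma)\big)\big(v_{q\pi(\gamma)}\big).
\end{equation}
We have $v'_q\in F(q\pi(\gamma)u)=F(qu')$, so $(u',v')\in X$. Each new coordinate is a continuous function of one old coordinate, so the map is continuous. The identities
\[
k(q,1)=1,\qquad k(q,\gamma_1\gamma_2)=k(q,\gamma_1)\,k(q\pi(\gamma_1),\gamma_2)
\]
show that \eqref{action} is a group action. Thus $G$ acts by homeomorphisms on $X$, which is an $n$-sphere by Theorem \ref{sphere}.

The map $h$ intertwines $\gamma$ with the map $u\mapsto u'$ of $\Sph^n$, which has degree $1$ because $\det\pi(\gamma)=1$. Since $h$ is a homotopy equivalence, $\gamma$ preserves orientation.

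Suppose that $\gamma$ acts trivially. For each $w\in D=F(e)$ there is a point $(e,v)\in X$ with $v_1=w$. The first coordinate of \eqref{action} gives $\pi(\gamma)e\in\R_{>0}e$, so $\pi(\gamma)=1$ by Lemma \ref{generic}. Then $k(1,\gamma)=\gamma$, and the coordinate $q=1$ gives $\theta(\gamma)(w)=w$. As $w\in D$ is arbitrary, $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n=2g-1$, $G=\Mod(S_g)$ and $\pi=\Psi$. The image $Q$ of $\Psi$ lies in $\Sp(2g,\Z)$, so it is a countable subgroup of $\SL(2g,\R)$. The kernel $\cI(S_g)$ embeds in $\Homeo(D^n,\partial D^n)$ by Lemma \ref{disk}. By Theorem \ref{extend}, $\Mod(S_g)$ embeds in $\Homeo^+(\Sph^{2g-1})$.
\end{proof}

\section*{Disclosure of AI Use}

The arguments and the text of this paper were produced by Claude, an AI model.

\end{document}
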